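# Adams operations and cycles on Severi–Brauer schemes of prime degree over a curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a Severi–Brauer scheme of relative dimension $p-1$ over a curve $C$, with $p$ prime. González-Avilés proved that for $2\le d\le p$ the kernel of $CH^d(X)\to CH^d(\overline X)$ is isomorphic to $CH_0(X/C)$. We give a short proof using $K_0$ and Chern classes. These $p-1$ kernels are the eigenspaces of the Adams operations on the kernel of $K_0(X)\to K_0(\overline X)$. The Adams operations permute Quillen's summands of that kernel simply transitively, so all the eigenspaces are isomorphic.

## 1. Introduction

Let $k$ be a perfect field with algebraic closure $\overline k$, and write $\overline Y=Y\otimes_k\overline k$. Let $C$ be a smooth, projective, geometrically integral $k$-curve, let $p$ be a prime, and let $q\colon X\to C$ be a Severi–Brauer scheme of relative dimension $p-1$. Thus $\dim X=p$. Put

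$$
I_d=\ker\big[CH^d(X)\to CH^d(\overline X)\big],\qquad 
CH_0(X/C)=\ker\big[q_*\colon CH_0(X)\to CH_0(C)\big].
$$

**Theorem.** *For $2\le d\le p$ there is a canonical isomorphism $I_d\simeq CH_0(X/C)$. Consequently, if $k$ is a number field, then $CH^d(X)$ is finitely generated.*

**Previous work.** The theorem is due to González-Avilés [GA], who assumes $p\ne\operatorname{char}k$. His proof is the only one I know of. It identifies each side separately with a quotient of a group of divisorial norms, using:

- the localization sequence in $K$-cohomology, and Galois descent through several snake-lemma diagrams;
- the Merkurjev–Suslin computation [MS, (8.7.2)] of the Chow groups of the fibres and of $H^{d-1}(X_\eta,\mathcal K_d)$, where $X_\eta$ is the generic fibre;
- Frossard's description of $CH_0(X/C)$ by reduced norms [Fr, Proposition 3.1].

Finite generation is then deduced from Frossard's theorem that $CH_0(X/C)$ is finite over a number field. For a later motivic treatment of Severi–Brauer varieties of prime degree over a field, see Kahn and Levine [KL].

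**What is new.** We prove the isomorphism without any of the three ingredients listed above, and without computing either side. We exhibit one subgroup $N_1\subset K_0(X)\otimes\mathbb Z_{(p)}$ that Chern classes map isomorphically onto every $I_d$, $2\le d\le p$. The proof uses no higher $K$-groups and no reduced norms, and it does not need $p\ne\operatorname{char}k$.

Its main inputs are the two classical facts about $K_0$ recalled in §2. Their higher $K$-theory versions already underlie the computation quoted from [MS]. The deduction of finite generation uses the same arithmetic theorems as [GA], which we do not reprove.

Comparing $K_0$ with the Chow groups of a Severi–Brauer variety is a standard technique [MS, Ka]. Splitting $p$-local $K$-theory into $p-1$ eigenspaces goes back to Adams [Ad]. The new observation is Step 3 of §3.

## 2. Two classical facts

**Riemann–Roch without denominators** (Grothendieck, Jouanolou; see [Fu, Examples 15.1.5, 15.3.1 and 15.3.6]). Let $Y$ be a smooth connected projective variety over a field. Let $F^d\subset K_0(Y)$ be generated by the coherent sheaves supported in codimension $\ge d$, so that $F^1$ is the kernel of the rank. Then $[Z]\mapsto[\mathcal O_Z]$ defines a surjection $CH^d(Y)\to F^d/F^{d+1}$. For $Z$ integral of codimension $d\geq1$, the total Chern class satisfies

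$$
c(\mathcal O_Z)=1+(-1)^{d-1}(d-1)!\,[Z]+(\text{terms of higher degree}). \tag{RR}
$$

**Quillen's decomposition.** Say that a vector bundle on $X$ has *weight* $i\in\mathbb Z$ if, étale locally on $C$, where $X$ becomes $\mathbb P^{p-1}$, it is a direct sum of copies of $\mathcal O(-i)$. Let $R_i\subset K_0(X)$ be generated by the bundles of weight $i$. Then $R_0=q^*K_0(C)$ and

$$
K_0(X)=R_0\oplus R_1\oplus\dots\oplus R_{p-1}. \tag{Q}
$$

This is the $K_0$ case of [Qu, §8, Theorem 4.1], the twisted projective bundle theorem, which holds in any degree over any quasi-compact base.

To match the statements, note that Quillen constructs a bundle $J$ of weight $1$, with Azumaya algebra $\mathcal A=(q_*\mathcal End\,J)^{\rm op}$. His $i$-th summand is $K_0(\mathcal A^{\otimes i})$, embedded by $M\mapsto J^{\otimes i}\otimes_{\mathcal A^{\otimes i}}M$. The values of this functor are exactly the bundles $E$ of weight $i$: take $M=q_*\mathcal Hom(J^{\otimes i},E)$ and check étale locally.

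## 3. Proof of the isomorphism

Let $I=\bigoplus_d I_d$, a graded ideal of $CH^*(X)$.

### Step 1. We have $I_0=I_1=0$, $\ pI=0$, and $I_p=CH_0(X/C)$.

For every smooth projective $k$-variety $Y$, the map $\operatorname{Pic}Y\to\operatorname{Pic}\overline Y$ is injective by Hilbert's Theorem 90. Hence $I_1=0$, and clearly $I_0=0$.

The generic fibre of $q$ splits over an extension of $k(C)$ of degree $1$ or $p$. Let $C'$ be the normalization of $C$ in that extension, and let $f\colon X'=X\times_CC'\to X$ be the projection. Then $X'\to C'$ has a section, so it is a projective bundle over a smooth projective curve. By the projective bundle formula [Fu, Theorem 3.3(b)] and Hilbert 90, $CH^*(X')$ injects into $CH^*(\overline{X'})$. Thus $f^*I=0$, and $(\deg f)I=f_*f^*I=0$.

By Tsen's theorem $\overline X\to\overline C$ is also a projective bundle, so $CH_0(\overline X)\to CH_0(\overline C)$ is bijective. Since $CH_0(C)$ injects into $CH_0(\overline C)$, it follows that $I_p=\ker q_*$.

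### Step 2. Chern classes identify $I$ with the corresponding kernel in $K_0$.

From now on in this section, tensor all $K_0$-groups and Chow groups with $\mathbb Z_{(p)}$. This is exact, and it does not change $I$ because $pI=0$. Put

$$
N=\ker\big[K_0(X)\to K_0(\overline X)\big].
$$

Let $Y$ be $X$ or $\overline X$. The multiplicative group $1+CH^{>0}(Y)$ is filtered by the subgroups $1+CH^{\ge d}(Y)$, with quotients $CH^d(Y)$. It is therefore a $\mathbb Z_{(p)}$-module, so the total Chern class is still defined after tensoring. By (RR), the homomorphism

$$
c\colon F^1\to 1+CH^{>0}(Y)
$$

respects the filtrations, and the composite

$$
CH^d(Y)\twoheadrightarrow F^d/F^{d+1}\xrightarrow{\ c_d\ }CH^d(Y)
$$

is multiplication by $\pm(d-1)!$. This is a unit for $1\le d\le p=\dim Y$. So $c$ is bijective on graded pieces, and hence bijective. Comparing $X$ with $\overline X$ gives $c\colon N\xrightarrow{\sim}1+I$.

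Any product of $p$ elements of $I$ vanishes, since it has degree at least $2p$. The logarithm and exponential series, truncated before the $p$-th power, are therefore inverse isomorphisms between $1+I$ and $I$. We obtain an isomorphism of $\mathbb F_p$-vector spaces

$$
\log c=(\ell_2,\dots,\ell_p)\colon\ N\xrightarrow{\ \sim\ }I_2\oplus\dots\oplus I_p. \tag{1}
$$

Consider the Adams operations $\psi^a$, for $a\in\mathbb Z\smallsetminus\{0\}$. They are additive and commute with pullback, so they preserve $N$. For a bundle $E$ and $a>0$, the class $\psi^a[E]$ is the $a$-th Newton polynomial in the classes $[\Lambda^jE]$, and $\psi^{-a}[E]=\psi^a[E^\vee]$. On line bundles, $\psi^a[L]=[L^{\otimes a}]$. The splitting principle gives $c_d(\psi^ax)=a^dc_d(x)$, and so

$$
\ell_d(\psi^ax)=a^d\,\ell_d(x)\qquad(x\in N). \tag{2}
$$

By (1) and (2), the operations $\psi^a$ with $p\nmid a$ define an action of $(\mathbb Z/p)^\times$ on $N$.

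### Step 3. This action permutes Quillen's summands.

Put $N_i=N\cap R_i$ for $i\in\mathbb Z$. Extension of scalars preserves weights, so (Q) for $X$ and $\overline X$ gives $N=N_0\oplus\dots\oplus N_{p-1}$. An element $x\in N_0$ comes from the curve $C$, so $c(x)\in 1+I_1=\{1\}$ and $x=0$. Thus

$$
N=N_1\oplus\dots\oplus N_{p-1}. \tag{3}
$$

We claim that

$$
N_a=\psi^aN_1\qquad(1\le a\le p-1). \tag{4}
$$

Tensor products add weights, $\Lambda^j$ multiplies them by $j$, and duality changes their sign. Hence $\psi^aN_i\subset N_{ai}$ for all $a\neq0$ and all $i$.

The relative canonical line bundle $\omega=\omega_{X/C}$ has weight $p$, so $N_{1+mp}=\omega^mN_1$ for all $m\in\mathbb Z$. Since $\psi^{1\pm p}$ is the identity on $N$,

$$
N_1=\psi^{1\pm p}N_1\subset N_{1\pm p}=\omega^{\pm1}N_1 .
$$

The two signs together give $\omega N_1=N_1$. Therefore $N_n=N_1$ whenever $n\equiv1\pmod p$.

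Now choose $b$ with $ab\equiv1\pmod p$. Then

$$
N_a=\psi^a\psi^bN_a\subset\psi^aN_{ab}=\psi^aN_1\subset N_a,
$$

which proves (4).

### Step 4. The map $\ell_d\colon N_1\to I_d$ is bijective for $2\le d\le p$.

It is surjective because, by (1)–(4),

$$
I_d=\ell_d(N)=\sum_{a=1}^{p-1}\ell_d(\psi^aN_1)=\ell_d(N_1).
$$

For injectivity, let $x\in N_1$ satisfy $\ell_d(x)=0$, and put $y=\sum_{a=1}^{p-1}a^{-d}\psi^ax$. For $2\le e\le p$,

$$
\ell_e(y)=\Big(\sum_{a=1}^{p-1}a^{e-d}\Big)\ell_e(x).
$$

If $e=d$, this vanishes by hypothesis. If $e\ne d$, then $0<|e-d|<p-1$, so the sum in parentheses is zero in $\mathbb F_p$. Hence $y=0$ by (1). But $x$ is the $N_1$-component of $y$ in (3), so $x=0$.

Combining Steps 1 and 4, we obtain

$$
I_d\ \xleftarrow[\ \sim\ ]{\ \ell_d\ }\ N_1\ \xrightarrow[\ \sim\ ]{\ \ell_p\ }\ I_p=CH_0(X/C).
$$

Neither $N_1$ nor the maps $\ell_d$ depend on any choice, so this isomorphism is canonical. ∎

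## 4. Finite generation

We return to integral coefficients. Let $k$ be a number field. As in [GA], we use Frossard's finiteness theorem for zero-cycles [Fr]: *if a smooth projective $k$-variety is fibred over $C$ with generic fibre a Severi–Brauer variety of squarefree index, then its group $CH_0(-/C)$ is finite.* The index of $X_\eta$ is $1$ or $p$, so §3 shows that $I_d$ is finite for $2\le d\le p$.

By Tsen's theorem there is a finite extension $k'/k$ such that $X_{k'}$ is a projective bundle over $C_{k'}$. The group $CH^d(X_{k'})$ is finitely generated, by the projective bundle formula and the Mordell–Weil theorem. The map $CH^d(X)\to CH^d(X_{k'})$ has kernel contained in the finite group $I_d$. Hence $CH^d(X)$ is finitely generated. This completes the proof of the theorem. ∎

**Remark.** Finiteness of $I_d$ for any one $d$ with $2\le d\le p$ suffices. In place of Frossard's theorem, which covers $d=p$, one may use [CR] for $d=2$: a smooth projective variety $Y$ over a number field with $H^2(Y,\mathcal O_Y)=0$ has finite $CH^2(Y)_{\rm tors}$. This applies because $H^2(X,\mathcal O_X)=H^2(C,\mathcal O_C)=0$.
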